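\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\vspace{2ex}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.86\textwidth}{#2}\end{equation}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Reed's conjecture for square-free graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph $G$ with no induced $C_4$ and with sufficiently large maximum degree satisfies Reed's bound $\chi(G)\le\lceil\frac{\Delta(G)+\omega(G)+1}{2}\rceil$. The bound is tight for this class. We also show that it can be lowered by a constant factor unless $G$ contains a clique or a blowup of $C_5$ of nearly the largest size that $\Delta(G)$ allows. Both results come from a structural theorem on random stable sets produced by a weighted local search.
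\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, the clique number and the maximum degree of $G$. A graph is \emph{square-free} if it has no induced cycle on four vertices.

Reed \cite{Reed} conjectured that every graph satisfies $\chi\le\lceil\frac{\Delta+\omega+1}{2}\rceil$. For large $\Delta$ this is known when $\omega$ is very close to $\Delta$ \cite{Reed} and when $\omega\le\Delta^{c}$ with $c<1/100$ \cite{DKPS}. Hurley, de Joannis de Verclos and Kang \cite{HJK} obtained $\chi\le\lceil 0.881(\Delta+1)+0.119\,\omega\rceil$ for large $\Delta$. The fractional version holds for all graphs \cite{MR}. The conjecture is also known for claw-free graphs \cite{KR} and for graphs with no odd hole \cite{AKaS}.

Among square-free graphs, exact results have come from a detailed description of a subclass. Karthick and Maffray \cite{KM} described the $(P_6,C_4)$-free graphs, proved that they satisfy $\chi\le\lceil 5\omega/4\rceil$, and deduced Reed's bound for them. Huang, Zhou and Chang \cite{HZC} proved the $5/4$ bound for $P_7$-free graphs with no even hole. Nguyen and Oum \cite{NOum} showed that $(P_t,C_4)$-free graphs are linearly $\chi$-bounded for every $t$. Square-free graphs in general are not $\chi$-bounded, since they include all graphs of girth at least five. We prove that, for large degree, excluding the square is enough for Reed's bound.

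\begin{theorem}\label{thm:main}
There is $\Delta_0$ such that every square-free graph $G$ with $\Delta(G)\ge\Delta_0$ satisfies $\chi(G)\le\lceil\frac{\Delta(G)+\omega(G)+1}{2}\rceil$.
\end{theorem}

This covers the graphs of large degree with no even hole, and the $(P_t,C_4)$-free graphs of large degree for all $t$ at once. We do not compute $\Delta_0$, and small degrees remain open.

A \emph{blowup} will always mean a blowup of $C_5$: a set $Q$ partitioned into cliques $Q_1,\ldots,Q_5$, its \emph{parts}, with $Q_i$ complete to $Q_{i+1}$ and anticomplete to $Q_{i+2}$ (indices modulo $5$). If every part has $q$ vertices, then $\Delta=3q-1$, $\omega=2q$ and $\chi=\lceil 5q/2\rceil$. So Theorem~\ref{thm:main} is tight. This is the example of \cite{KM}, and our second result says that it and the clique are the only obstacles to a much better bound. Given $\Delta$, we put $t=\Delta/3$ and call a blowup \emph{$\eps$-full} if every part has at least $(1-\eps)t$ vertices.

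\begin{theorem}\label{thm:stab}
For every $\eps>0$ there is $c>0$ such that every square-free graph $G$ with sufficiently large maximum degree $\Delta$ and clique number $\omega$ satisfies one of the following:
\begin{itemize}\setlength\itemsep{0pt}
\item $\chi(G)\le(1-c)\frac{\Delta+\omega}{2}$;
\item $\omega\ge(1-\eps)\Delta$;
\item $|\omega-2t|<\eps\Delta$ and $G$ contains an $\eps$-full blowup.
\end{itemize}
\end{theorem}

Both theorems rest on Theorem~\ref{thm:struc} below, which needs some definitions. We write $\omega(v)$ for the size of a largest clique containing $v$, and $a(X)=\sum_{v\in X}a(v)$ for a function $a$ on the vertices. Throughout, $\kappa=10^{-3}$, and $\eps_0$ is an absolute constant that is sufficiently small compared with $\kappa$. The constants implied by $O(\eps_0)$ are absolute.

\paragraph{Pentagons}
A set $C$ is a \emph{pentagon} if it contains a blowup $Q$, possibly with empty parts, such that:
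\begin{itemize}\setlength\itemsep{0pt}
\item every part has at most $(1+10\eps_0)t$ vertices, and $|C\sm Q|\le10\eps_0t$;
\item every vertex of $Q$ has at most $10\eps_0t$ neighbors outside $Q$, and every vertex of $C$ has at most $t$ neighbors outside $C$;
\item every vertex outside $C$ has at most $(3-\kappa/2)t$ neighbors in $Q$.
\end{itemize}

\paragraph{Local stable sets}
A random stable set $S$ in a graph with vertex-set $V$ is \emph{$R$-local} if it is produced by first drawing one of at most $R$ \emph{indices}, and the following hold for each value of the index:
\begin{enumerate}[(L1)]\setlength\itemsep{0pt}
\item There are independent random variables, one at each vertex, such that those within distance $R$ of $v$ decide whether $v\in S$.
\item $\PP(v\in S)\le R/\Delta$ and $\PP(u,v\in S)\le R/\Delta^2$ for all $u\ne v$.
\item If $a:V\to[0,A]$ and $x\ge R\,a(V)/\Delta$, then $\PP(a(S)\ge x)\le\exp(-x/(RA))$.
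\end{enumerate}

\begin{theorem}\label{thm:struc}
For every $\eps>0$ there is $c>0$ such that for every $\eta>0$ there is $R$ for which the following holds when $\Delta$ is large. Let $\eps\Delta\le\omega\le(1-\eps)\Delta$ and $k=(\Delta+\omega)/2$. Let $H$ be square-free, with $\Delta(H)\le\Delta$ and $\omega(H)\le\omega$. Let $Y$ be a union of disjoint pentagons of $H$, empty unless $|\omega-2t|\le2\eps_0\Delta$. Let $p_v$, $v\in V(H)$, satisfy $0<p_v\le(1+c)/k$, and
\[
\omega(z)p_z+\sum_{u\in N(z)}p_u\le2-\eta\qquad\mbox{for all }z\in Y.
\]
Then one of the following holds:
\begin{itemize}\setlength\itemsep{0pt}
\item $H$ has an $R$-local stable set $S$ with $\PP(v\in S)=p_v$ for all $v$;
\item $|\omega-2t|<\eps\Delta$ and $H\sm Y$ contains an $\eps$-full blowup.
\end{itemize}
\end{theorem}

The point of $Y$ is that $c$ does not depend on $\eta$. Vertices outside the pentagons gain a fixed amount even when the pentagons have almost nothing to spare.

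Several ideas used below have earlier sources. Counting the vertices with one neighbor in a stable set is the argument of Fajtlowicz \cite{Faj} and of the fractional bound in \cite{MR}. Running local improvements for a bounded number of rounds follows Nguyen and Onak \cite{NOn}. The semi-random method and the pairing of vertices in dense sets are as in \cite{Reed,MR}. The removal of stable triples in Section~\ref{sec:clusters} resembles the coloring of bands in \cite{KM}, and Lemma~\ref{lem:swap} adapts the exchange argument of Haxell \cite{Hax04}.

\section{Cliques in square-free graphs}

We collect here the properties of square-free graphs used later. We often use that the common neighbors of two non-adjacent vertices form a clique.

\begin{lemma}\label{lem:basic}
Let $G$ be a square-free graph on $n\ge1$ vertices.
\begin{enumerate}[(a)]\setlength\itemsep{0pt}
\item If $A,B$ are disjoint cliques, then the sets $N(a)\cap B$, $a\in A$, are nested. In particular the edges between $A$ and $B$ form a connected graph.
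\item If $G$ has $m$ non-edges, then some clique contains all but $6\sqrt m$ vertices.
\item $G$ has at most $n^2$ maximal cliques.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two incomparable neighborhoods give a square.

(b) Delete the at most $2\sqrt m$ vertices with more than $\sqrt m$ non-neighbors, and take a maximal matching in the complement of what remains. Fix a pair $xy$ in it. Every other pair contains a non-neighbor of $x$ or $y$, since $G$ is square-free. So the matching covers at most $4\sqrt m$ vertices, and the uncovered vertices form a clique.

(c) This is due to Farber \cite{Far}. Fix a vertex $v$. If $K$ is a maximal clique and $K\sm v$ is not maximal in $G\sm v$, then $K\sm v=N(u)\cap N(v)$ for a non-neighbor $u$ of $v$. So $G$ has at most $n-1$ more maximal cliques than $G\sm v$.
\end{proof}

\begin{theorem}[Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}]\label{thm:GHS}
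A square-free graph with $n$ vertices and average degree $d$ has a clique of size at least $d^2/(10n)$.
\end{theorem}

\section{Structure of square-free graphs}

In this section we prove Theorem~\ref{thm:struc}. Put $V=V(H)$. We build a random stable set with adjustable weights. If no choice of weights gives the probabilities $p_v$, we use the weights to locate a blowup.

\subsection*{The random stable set}

Let $h$ be a large integer, let $M$ be large in terms of $h$ and $|V|$, and let $\ell\in[-1,M]^V$. The \emph{weight} of $v$ is $y_v=\exp(\ell_v)$, and we put $f(v)=y_v^{20}$.

For $s\in\{0,\ldots,h^2-1\}$ let $\psi_s$ be the continuous function such that, for every $x\in s+h^2\mathbb Z$, we have $\psi_s(x)=x$, and $\psi_s$ is linear on $[x,x+1]$ and constant on $[x+1,x+h^2]$. Put $g(v)=y_v\exp(19\psi_s(\ell_v))$. Then $g/f$ and $f/g$ are bounded in terms of $h$, and $g(v)/y_v$ is a non-decreasing function of $\ell_v$. Call $v$ \emph{central} if $\ell_v\ge h$ and $\psi_s$ is constant on $[\ell_v-h,\ell_v+h]$.

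Let $S$ be a stable set. Its members are \emph{tokens}, and the \emph{tokens of $z$} are the neighbors of $z$ in $S$. We write $d_S(z)$ for their number. A \emph{move} is a non-empty stable set $X\subseteq V\sm S$ such that $|X|\le h$, each vertex of $X$ has at most two tokens, and $X\cup N_S(X)$ is connected. Performing it replaces $N_S(X)$ by $X$. Its \emph{gain} is $g(X)-g(N_S(X))$.

A move can be listed, from any of its vertices, so that each later vertex shares a token with an earlier one. Hence a vertex lies in at most $(2h\Delta)^{j-1}$ moves of size $j$, and two vertices lie together in at most $j(2h\Delta)^{j-2}$.

Start from $S_0=\emptyset$. In each round, select every move $X$ independently with probability
\[
\delta\,\Delta^{-|X|}\,\frac{\max\{0,\mbox{gain of }X\}}{g(X)}\prod_{v\in X}\min\{1,1+\ell_v\},\qquad\mbox{where }\delta=\frac1{12h^2(2h)^h}.
\]
Two moves \emph{conflict} if they meet, are joined by an edge, or share a token. Perform all selected moves that conflict with no other selected move. A vertex lies in at most $1/(12h\Delta)$ selected moves on average. So a selected move is performed with probability at least $1/2$. Let $S_i$ be the stable set after $i$ rounds.

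Let $T$ be large in terms of $h$. Draw $s$ uniformly, draw $i\in\{0,\ldots,T^2-1\}$ with probability $\pi_i$ proportional to $(1-1/T)^i$, and put $S=S_i$. This set is $R$-local for some $R=R(h)$, with index $(s,i)$. Indeed (L1) is clear. Since $S$ lies in the union of the selected moves, (L2) follows from the counts above, and (L3) follows from the usual exponential moment bound, applied round by round.

The probability $\mu(v)=\PP(v\in S)$ is continuous in $\ell$. By Brouwer's theorem, the map that adds $p_v-\mu(v)$ to each $\ell_v$ and truncates to $[-1,M]$ has a fixed point. Take $\ell$ to be this point. As $\ell_v=-1$ implies $\mu(v)=0$, we have $\mu(v)\le p_v$ for all $v$, with equality unless $\ell_v=M$. If equality holds everywhere we are done. So we assume that $\ell_v=M$ for some $v$.

A move is \emph{good} if its vertices are central and $y(X)\ge(1+1/h)\,y(N_S(X))$. A vertex is \emph{regular} if it is central, is not in $S$, and for each $j\le h$ lies in at most $\Delta^{j-1}/h$ good moves of size $j$. We claim that:
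\claim{c:reg}{The expected sum of $f(z)$ over the vertices $z$ that are not regular is $O(f(V)/h)$.}
Proof: The vertices with $\ell_z<h$ contribute at most $f(V)/h$, by the choice of $M$. Any other vertex is non-central with probability $O(1/h)$, and lies in $S$ with probability $O(1/\Delta)$.

Let $X$ be a good move, with heaviest vertex $z$. The ratio $g/y$ is at most its value at $z$ on $N_S(X)$. It equals that value on the vertices of $X$ of weight at least $\exp(-h)y_z$. So the gain of $X$ is at least $g(X)/(3h)$. Hence the expected gain in the round after $S$ is at least a positive function of $h$ times $\E\sum_{X\ \rm good}\Delta^{-|X|}f(X)$.

On the other hand, with $E_i=\E\,g(S_i)$, this expected gain is
\[
\sum_i\pi_i(E_{i+1}-E_i)\le\frac{\E\,g(S)}{T-1}+\pi_{T^2-1}E_{T^2}.
\]
Here $\E\,g(S)=O_h(f(V)/\Delta)$ since $\mu\le4/\Delta$, and $E_{T^2}=O_h(T^2f(V)/\Delta)$. For large $T$ it follows that $\E\sum_{X\ \rm good}\Delta^{1-|X|}f(X)\le f(V)/h^2$. So the vertices in too many good moves contribute at most $f(V)/h$. Thus (\ref{c:reg}) holds.

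\medskip
Every regular vertex has a token. For a token $u$, let $W_u$ be the set of regular vertices whose only token is $u$. They have weight less than $(1+1/h)y_u$.
\claim{c:W}{There is $\nu=\nu(h)\ge1/h$, tending to $0$, such that for every token $u$ some clique $Q_u\subseteq W_u$ satisfies $f(W_u\sm Q_u)\le\frac12(\omega(u)f(u)-f(Q_u))+\nu\Delta f(u)$.}
Proof: Scale so that $y_u=1$, and let $o(\cdot)$ refer to $h\to\infty$. For fixed $j$, the set $W_u$ contains $o(\Delta^j)$ good moves of size $j$. A non-adjacent pair of vertices of $W_u$ of weight at least $0.6$ is a good move. By Lemma~\ref{lem:basic}(b), all but $o(\Delta)$ of these vertices form a clique $Q_u$. Put $d=\omega(u)-f(Q_u)$, so $d\ge-o(\Delta)$.

Fix $j\ge4$. Let $B_j=\{z\in W_u: 2/j\le y_z<0.6\}$ and $A_j=\{a\in Q_u:y_a\ge1-1/j\}$. Since $f\le1-1/j$ on $Q_u\sm A_j$, we have $\omega(u)-|A_j|\le jd+o(\Delta)$. Non-edges between $A_j$ and $B_j$ are good moves, so Lemma~\ref{lem:basic}(b) gives $\omega(H[B_j])\le jd+o(\Delta)$.

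Stable $j$-subsets of $B_j$ are also good moves. So, unless $|B_j|=o(\Delta)$, the edge density of $B_j$ is at least $2/j^2-o(1)$. Theorem~\ref{thm:GHS} now gives $|B_j|\le3j^5d+o(\Delta)$. Finally
\[
3\cdot4^5\cdot0.6^{20}+\sum_{j\ge5}3j^5\Big(\frac2{j-1}\Big)^{20}<\frac12,
\]
and the vertices of weight below $2/j$ contribute at most $(2/j)^{20}\Delta$. Letting $j$ grow slowly proves (\ref{c:W}).

\subsection*{Typical vertices}

Suppose that Theorem~\ref{thm:struc} fails for some $\eps$. Then there is a sequence of counterexamples with $c\to0$, $\eta\le c$, $\nu(h)\le\eta^2$, and $\Delta$ large in terms of $h$. Asymptotic notation now refers to this sequence, and we pass to subsequences freely. Put $F=f(V\sm Y)$ and
\begin{align*}
b(z)&=\omega(z)\mu(z)+\mu(N(z)),\\
D(u)&=(\omega(u)-|Q_u|+\nu\Delta)f(u)+\sum_{a\in Q_u}(f(u)-f(a))_+,
\end{align*}
where $x_+=\max\{x,0\}$. We claim that $\nu f(V)=o(F)$ and
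\begin{equation}\label{c:tight}
\sum_zf(z)(2-b(z))_++\E\sum_zf(z)(d_S(z)-2)_++\E\sum_{u\in S}D(u)=o(F).
\end{equation}
Proof: We have $\sum_zf(z)b(z)=\E\sum_zf(z)d_S(z)+\E\sum_{u\in S}\omega(u)f(u)$. A regular vertex has at least two tokens unless it lies in some $W_u$. By (\ref{c:W}), $\omega(u)f(u)-f(W_u)\ge D(u)/2-O(\nu)\Delta f(u)$. With (\ref{c:reg}) this gives
\[
\sum_zf(z)(b(z)-2)\ge\E\sum_zf(z)(d_S(z)-2)_++\frac12\E\sum_{u\in S}D(u)-O(\nu)f(V).
\]
Now $b\le2+2c$ everywhere, $b\le2-\eta$ on $Y$, and $\nu\le\eta^2$. Hence the left side of (\ref{c:tight}), which is at least $\eta f(Y)$, is $O(cF)$. Both assertions follow.

\medskip
The \emph{mass} of a set of pairs (outcome, vertex) is the expected sum of $f$ over it. A property holds for \emph{typical vertices} if the pairs with $z\notin Y$ for which it fails have mass $o(F)$. It holds for \emph{typical tokens} if the tokens outside $Y$ for which it fails have mass $o(F/\Delta)$. A typical vertex or token is always outside $Y$, and is taken to have all the typical properties proved so far.

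Below, $\Lambda$ is an arbitrary constant and $\gamma$ is a sequence tending to $0$. When $\gamma$ is used in a lower bound, it tends to $0$ so slowly that the relative errors already introduced are smaller than every fixed power of $\gamma$. Two sets are \emph{almost complete} if they have $o(\Delta^2)$ non-edges between them.

Since a token has at most $\Delta$ neighbors, and by (\ref{c:tight}), properties can be passed between vertices and tokens as follows.
\begin{enumerate}[(T1)]\setlength\itemsep{0pt}
\item If a set of tokens, in $Y$ or not, has mass $o(F/\Delta)$, then a typical vertex $z$ has no token $u$ in it with $y_u\ge y_z/\Lambda$.
\item For a typical token $u$, all but $o(\Delta)$ of its neighbors $z\notin Y$ with $y_z\ge y_u/\Lambda$ are typical.
\item The vertices $z$ with a token $u\notin Y$ such that $y_u\ge\Lambda y_z$ have mass $O(\Lambda^{-20}F)$. So suppose that a set of mass $\Omega(F)$ consists of vertices $z$, each with a specified token $w\notin Y$ such that $y_w\ge y_z/\Lambda$. Then, after increasing $\Lambda$, some typical token $w$ is specified for $\Omega(\Delta)$ typical vertices of the set whose weights are within a factor $\Lambda$ of $y_w$.
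\end{enumerate}

Let $\gamma_0\to0$ slowly. Call $z$ \emph{balanced} if $b(z)\ge2-\gamma_0$. Such a vertex has degree $\Delta-o(\Delta)$ and $\omega(z)=\omega-o(\Delta)$. Moreover $\mu=(1-o(1))/k$ at $z$ and at all but $o(\Delta)$ of its neighbors. Let $K_u$ be the set of balanced vertices of $Q_u$ of weight at least $(1-\gamma_0)y_u$. Call a token $u$ \emph{full} if it is balanced and $|K_u|\ge\omega(u)-\gamma_0\Delta$. By (\ref{c:tight}) the tokens that are not full have mass $o(F/\Delta)$. The cliques $K_u$ are pairwise disjoint.
\claim{c:typ}{A typical vertex $z$ is regular and balanced, and has one or two tokens. If it has one token $u$, then $u$ is full and $z\in K_u$. Each token $u$ of $z$ with $y_u\ge y_z/\Lambda$ is full, has $y_u\le h^{1/20}y_z$, and all but $o(\Delta)$ vertices of $K_u$ have weight at least $y_u-o(y_z)$.}
Proof: The first sentence follows from (\ref{c:reg}) and (\ref{c:tight}). The second follows from (T1) and (\ref{c:tight}), because $f(W_u\sm Q_u)=O(D(u))$, and the vertices of $Q_u$ lighter than $(1-\gamma_0)y_u$ have $f$-sum at most $D(u)/\gamma_0$.

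The vertices $z$ with a token $u$ such that $D(u)\ge\gamma\Delta f(z)$ have mass at most $\E\sum D(u)/\gamma$. So typically $D(u)=o(\Delta f(z))$. The last sentence now follows from (T1), from $D(u)\ge\Delta f(u)/h$, and from $(f(u)-f(a))_+\ge y_u^{19}(y_u-y_a)$. Thus (\ref{c:typ}) holds.

\medskip
The \emph{gap} of $z$ at a full token $u$ is the set $K_u\sm N[z]$. A regular vertex with two tokens has one of weight at least $y_z/3$.
\claim{c:gap}{Let $z$ be typical, with two tokens $u,w$. Suppose that $y_u\ge y_z/\Lambda$ and that the gap $A$ at $u$ has size at least $\gamma\Delta$. Then $y_w\ge(1-o(1))y_z$. If the gap $B$ at $w$ also has size at least $\gamma\Delta$, then $A$ is almost complete to $B$.}
Proof: If $y_w\le(1-\gamma)y_z$, then by (\ref{c:typ}) the set $\{z,a\}$ is a good move for all but $o(\gamma\Delta)$ vertices $a\in A$. This contradicts the regularity of $z$. Likewise, apart from $o(\Delta)$ choices of $a$ or $b$, each non-edge $ab$ between $A$ and $B$ gives a good move $\{z,a,b\}$. Thus (\ref{c:gap}) holds.

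\medskip
We note one consequence of Lemma~\ref{lem:basic}(b) and Theorem~\ref{thm:GHS}:
\claim{c:sparse}{Let $w$ be full, and let $Z\subseteq N(w)\sm K_w$ consist of vertices with at most $\gamma\Delta$ non-neighbors in $K_w$. Then $Z$ has clique number $o(\Delta)$ and spans $o(\Delta^2)$ edges.}
Next we claim that:
\claim{c:exch}{A typical vertex $z$ does not have two full tokens $u,w$, with $y_u\ge y_z/\Lambda$ and $w\notin Y$, such that the gap at $u$ has size at least $\omega/3$ and the gap at $w$ has size at most $\gamma\Delta$.}
Proof: Suppose otherwise. By (\ref{c:gap}) and (T3), some full token $w$ has a set $Z$ of $\Omega(\Delta)$ such neighbors, with weights within a factor $\Lambda$ of $y_w$. Let $j=\lceil2\Lambda\rceil$. Choose $z_1,\ldots,z_j\in Z$ independently and uniformly. Let $u_i$ be the other token of $z_i$. Choose $a_i$ uniformly among the vertices of weight at least $y_{u_i}-o(y_{z_i})$ in the gap of $z_i$ at $u_i$.

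The vertices of $Z$ with a given second token form a clique. So by (\ref{c:sparse}), $a_i$ takes any given value with probability $o(1/\Delta)$. Also $Z$ spans $o(\Delta^2)$ edges. Hence, with probability $1-o(1)$, the $u_i$ are distinct and $\{z_1,a_1,\ldots,z_j,a_j\}$ is a stable set. It replaces $w,u_1,\ldots,u_j$, and it is a good move because $\sum y_{z_i}\ge2y_w$. So $\Omega(\Delta^{2j})$ good moves of size $2j$ meet $Z$. This is impossible, since the vertices of $Z$ are regular. Thus (\ref{c:exch}) holds.

\subsection*{When a token lies in a pentagon}

Suppose here that $Y\neq\emptyset$, so $\omega=(2+O(\eps_0))t$ and $k=(2.5+O(\eps_0))t$. Let $w$ be a full token in a pentagon $C\subseteq Y$ with blowup $Q$. Then $K_w$ has at least $0.9t$ vertices in $C$, so it meets $Q$. Hence $K_w$ differs by $O(\eps_0)t$ vertices from the union of two consecutive parts, say $Q_1\cup Q_2$. Both parts contain balanced vertices. It follows that each of $Q_5,Q_1,Q_2,Q_3$ has $(1+O(\eps_0))t$ vertices, and contains a token with probability at least $0.4-O(\eps_0)$.
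\claim{c:thick}{A typical vertex has fewer than $0.9t$ neighbors in each pentagon of $Y$.}
Proof: Otherwise there is a vertex $z\notin Y$ that has at least $0.9t$ neighbors in a pentagon $C\subseteq Y$ and is typical with probability $1-o(1)$. The expected number of its tokens outside $C$ is less than $0.9$. Consider an outcome in which $z$ is typical and all its tokens are in $C$.

We show that the gap of $z$ at some full token has size $O(\eps_0)t$. If not, then by (\ref{c:typ}) and (\ref{c:gap}) there are two full tokens whose gaps $A,B$ are almost complete and larger than any required multiple of $\eps_0t$. We may assume that their cliques are close to $Q_4\cup Q_5$ and $Q_2\cup Q_3$ respectively. Then $A\cap Q_5$ and $B\cap Q_2$ have size $o(\Delta)$. So $z$ is adjacent to all but $O(\eps_0)t$ vertices of $Q_5\cup Q_2$, and hence is complete to $Q_1$. This contradicts the last condition for a pentagon.

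So $z$ misses only $O(\eps_0)t$ vertices of two consecutive parts, say $Q_1\cup Q_2$. By the same condition, this pair of parts does not depend on the outcome. Now $z$ has at most $(1+O(\eps_0))t$ neighbors outside $C$. So with probability at least $0.59$ there is a full token whose clique is close to $Q_1\cup Q_2$. In that event $Q_3\cup Q_5$ contains no token.

However, $Q_1\cup Q_2$ contains a token with probability at least $0.8-O(\eps_0)$, and then $Q_3$ and $Q_5$ do not both contain one. Hence $Q_3\cup Q_5$ contains a token with probability at least $0.6-O(\eps_0)$, a contradiction. Thus (\ref{c:thick}) holds.
\claim{c:noY}{A typical vertex $z$ has no token $u\in Y$ with $y_u\ge y_z/\Lambda$.}
Proof: By (\ref{c:thick}), the gap at such a token has size at least $1.05t$. By (\ref{c:typ}) and (\ref{c:gap}), $z$ has a second token $w$, which is full. If the gap at $w$ has size at least $\gamma\Delta$, then by (\ref{c:gap}) one of its vertices has at least $\omega+1.05t-o(\Delta)>\Delta$ neighbors. So this gap is smaller. Then $w\notin Y$ by (\ref{c:thick}), and (\ref{c:exch}) applies. Thus (\ref{c:noY}) holds.

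\subsection*{When a gap is very large or very small}

We return to the general case.
\claim{c:grip}{A typical vertex $z$ has at least $\gamma\Delta$ neighbors in $K_u$ for each of its tokens $u$ with $y_u\ge y_z/\Lambda$.}
Proof: Otherwise the gap at $u$ has size $\omega-o(\Delta)$, and $z$ has a second full token $w$. By (\ref{c:gap}) and Lemma~\ref{lem:basic}(b), the gap at $w$ has size $o(\Delta)$. Now (\ref{c:noY}) and (\ref{c:exch}) apply. Thus (\ref{c:grip}) holds.
\claim{c:stick}{If a typical vertex $z$ has two tokens, then its gap at each token $w$ with $y_w\ge y_z/\Lambda$ has size more than $\gamma\Delta$. This holds for every $\gamma\to0$.}
Proof: Suppose otherwise, and increase $\Lambda$ as required by (T3). Let $\zeta\Delta$, with $\zeta\to0$, be the bound on the clique number in (\ref{c:sparse}). Put $\beta=\zeta^{1/3}$. Say that a neighbor $x$ of $z$ \emph{follows} $z$ if, given $z\in S$, with probability at least $2/3$ the token $z$ is full and $x$ has at least $\beta\Delta$ neighbors in $K_z$. This does not depend on the outcome. Typical vertices $z$ have two further properties.

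First, all but $o(\Delta)$ of the neighbors with weight within a factor $2\Lambda$ of $y_z$ follow $z$. Indeed, only $o(\Delta)$ of them are in $Y$, by (\ref{c:noY}) and since $z$ is balanced. For the others, sum $f(z)\mu(z)$ over the pairs $x,z\notin Y$ in which $x$ does not follow $z$. By (\ref{c:grip}) applied to $x$, and by (\ref{c:tight}), the sum is $o(F)$.

Second, $z$ lies in the clique $K_u$ of a full token with probability $\Omega(1)$. This follows from (\ref{c:typ}), since $\E\,d_S(z)\le(1+c)\Delta/k\le2-\Omega(1)$.

By (\ref{c:noY}) and (T3), in some outcome there are a full token $w$ and a set $Z$ as in (\ref{c:sparse}) of $\Omega(\Delta)$ vertices with these two properties. Their weights are within a factor $\Lambda$ of $y_w$. Some $x\in K_w$ follows half of $Z$, and we keep only that half.

Let $\Gamma_1$ be the set of vertices whose closed neighborhood contains at least $\beta\Delta$ neighbors of $x$. Let $\Gamma_2$ be the set of vertices with at least $\beta\Delta$ neighbors in $\Gamma_1$. Then $|\Gamma_2|=O(\Delta/\beta^2)$. Suppose that $x'$ follows some $z\in Z$. In some outcome both $x$ and $x'$ have $\beta\Delta$ neighbors in $K_z$. So $K_z\subseteq\Gamma_1$ and $x'\in\Gamma_2$.

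Hence, in any outcome, the clique $K_u$ of a full token that meets $Z$ has at least $\omega/2$ vertices in $\Gamma_2$. There are $O(1/\beta^2)$ such cliques, and each contains at most $\zeta\Delta$ vertices of $Z$. So together they cover $o(\Delta)$ vertices of $Z$. This contradicts the second property. Thus (\ref{c:stick}) holds.
\claim{c:equal}{For a typical token $u$, all but $o(\Delta)$ of its neighbors are typical and have weight $(1+o(1))y_u$. All tokens of a typical vertex $z$ lie outside $Y$ and have weight $(1+o(1))y_z$.}
Proof: If a typical $z$ has two tokens, apply (\ref{c:stick}) and (\ref{c:gap}) first to the heavier one and then to the other. Together with (\ref{c:typ}), this shows that every token of $z$ has weight at least $(1-o(1))y_z$. By (\ref{c:noY}) none of them is in $Y$. As $z$ is balanced, only $o(\Delta)$ of its neighbors are in $Y$ or lighter than $(1-o(1))y_z$.

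Charging each edge to its heavier end shows that typical vertices also have only $o(\Delta)$ neighbors heavier than $(1+o(1))y_z$. These are properties of the vertex alone, so they hold for typical tokens. The claim follows from (T2) and $\mu=O(1/\Delta)$. Thus (\ref{c:equal}) holds.

\subsection*{Finding the blowup}

Fix a slow sequence $\gamma$ in (\ref{c:stick}). Let $M(u,w)$ be the set of typical vertices whose tokens are $u$ and $w$. It is a clique. If it is non-empty, we call $u$ and $w$ \emph{partners}, and let $A(u,w)$ be the set of vertices of $K_u$ with a neighbor in $K_w$.
\claim{c:pair}{Let $u,w$ be partners, $A=A(u,w)$ and $B=A(w,u)$. Then $A$ is almost complete to $B$. Each $z\in M(u,w)$ is anticomplete to $A\cup B$, and is adjacent to all but $o(\Delta)$ other vertices of $K_u\cup K_w$. Also $|M(u,w)|\le\min\{|A|,|B|\}+o(\Delta)$.}
Proof: Let $ab$ be an edge with $a\in K_u$ and $b\in K_w$. If $z$ is adjacent to $a$ and not to $b$, then $\{z,a,b,w\}$ induces a square, and the reverse case is symmetric. By Lemma~\ref{lem:basic}(a), $z$ is complete or anticomplete to $A\cup B$. By (\ref{c:stick}) and (\ref{c:gap}), its two gaps are larger than $\gamma\Delta$ and almost complete. So $z$ is anticomplete to $A\cup B$, and its gaps exceed $A$ and $B$ by $o(\Delta)$ vertices. For the last assertion, apply Lemma~\ref{lem:basic}(b) to $M(u,w)\cup(K_u\sm A)$ and to $M(u,w)\cup(K_w\sm B)$. Thus (\ref{c:pair}) holds.

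\medskip
Each partner of $u$ accounts for $\Omega(\gamma^2\Delta^2)$ edges leaving $K_u$, so $u$ has $O(\gamma^{-2})$ partners. The errors in (\ref{c:pair}) therefore sum to $o(\Delta)$ over all partners.

For a constant $\xi>0$, call a partner $w$ of $u$ \emph{large} if $A(u,w)$ and $A(w,u)$ both have size at least $\xi\Delta$. A token has boundedly many large partners, all of nearly its own weight. So the large partners of a typical token are typical.
\claim{c:count}{Let $u$ be a typical token. For all but $o(\Delta)$ vertices $a\in K_u$, all but $o(\Delta)$ neighbors of $a$ lie in $K_u$ or in a set $M(u,w)$ or $A(w,u)$ with $w$ a partner of $u$. For a large partner $w$, the sets $A(u,w)$, $A(w,u)$, $M(u,w)$ have the same size up to $o(\Delta)$.}
Proof: By (\ref{c:equal}), $|K_u|+\sum_w|M(u,w)|=\Delta-o(\Delta)$. Up to $o(\Delta)$ exceptions, a vertex $a\in K_u$ is adjacent to the rest of $K_u$, to $M(u,w)$ when $a\notin A(u,w)$, and to $A(w,u)$ when $a\in A(u,w)$. By the last assertion of (\ref{c:pair}), this already gives $\Delta-o(\Delta)$ neighbors. So $a$ has only $o(\Delta)$ others. Taking $a\in A(u,w)$ gives $|A(w,u)|=|M(u,w)|+o(\Delta)$, and the remaining equality follows by symmetry. Thus (\ref{c:count}) holds.
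\claim{c:two}{Let $w_1,w_2$ be distinct large partners of a typical token $u$. Then they are partners, $A(w_1,u)$ is almost complete to $A(w_2,u)$, the sets $A(u,w_1)$ and $A(u,w_2)$ differ in $o(\Delta)$ vertices, and $|M(w_1,w_2)|=|M(u,w_1)|+o(\Delta)$.}
Proof: Write $M_i=M(u,w_i)$, $A_i=A(u,w_i)$ and $B_i=A(w_i,u)$. Suppose that $M_1$ is almost complete to $M_2$. If $A_1\sm A_2$ and $A_2\sm A_1$ both have size $\Omega(\Delta)$, then a vertex from each of them and from each of $M_1,M_2$ can be chosen to induce a square. So we may assume that $|A_2\sm A_1|=o(\Delta)$. Then $(K_u\sm A_1)\cup M_1\cup M_2$ has $\omega+|M_2|-o(\Delta)$ vertices and $o(\Delta^2)$ non-edges, contrary to Lemma~\ref{lem:basic}(b).

Hence there are $\Omega(\Delta^2)$ non-edges between $M_1$ and $M_2$. By (\ref{c:count}) applied to $w_1$ and $w_2$, there are $o(\Delta^2)$ edges between $M_1\cup M_2$ and $B_1\cup B_2$. A stable set with one vertex in each of these four sets replaces three tokens, so it is a good move. As the vertices are regular, $B_1$ must be almost complete to $B_2$.

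By (\ref{c:count}) applied to $w_1$, the token $w_2$ is a partner of $w_1$. It is large for the constant $\xi/2$, and $|M(w_1,w_2)|\ge|M_1|-o(\Delta)$. Now repeat the argument at $w_1$, with partners $u$ and $w_2$. It shows that $A_1$ is almost complete to $A(w_2,w_1)$. So $|A_1\sm A_2|=o(\Delta)$ and $|M(w_1,w_2)|\le|M_2|+o(\Delta)$. By symmetry, (\ref{c:two}) holds.

\medskip
By (\ref{c:stick}) and (T2), for every sequence $\xi\to0$, a typical token has $o(\Delta)$ neighbors in the sets $M(u,w)$ of partners that are not large. Since $\omega\le(1-\eps)\Delta$, there is a constant $\xi_0$ such that tokens of mass $\Omega(F/\Delta)$ have a partner that is large for $\xi_0$. Claims (\ref{c:count}) and (\ref{c:two}) hold for every constant $\xi$, and so for some $\xi\to0$.

We thus obtain a typical token $u$, a number $m=\Omega(\Delta)$, and partners $w_1,\ldots,w_r$ of $u$, with $r\ge1$ bounded, such that $\Delta=\omega+rm+o(\Delta)$. In the notation above, every $A_i$, $B_i$ and $M_i$ has size $m+o(\Delta)$, and (\ref{c:two}) holds for each pair of these partners.

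The set $A_1\cup B_1\cup\cdots\cup B_r$ has $o(\Delta^2)$ non-edges. So $(r+1)m\le\omega+o(\Delta)$, that is, $\Delta\le2\omega-m+o(\Delta)$. But each vertex of $M_i$ has $2\omega-m-o(\Delta)$ neighbors in $K_u\cup K_{w_i}\cup M_i$. Therefore $\Delta=2\omega-m+o(\Delta)$, and the vertices of $M_i$ have only $o(\Delta)$ other neighbors.

Suppose that $r\ge2$. By this and (\ref{c:count}), almost every choice of one vertex from each of $A_1\cap A_2$, $M_1$, $M_2$ and $M(w_1,w_2)$ is a stable set. Each such set replaces $u,w_1,w_2$ and is a good move, a contradiction.

So $r=1$, $m=t+o(\Delta)$ and $\omega=2t+o(\Delta)$. Consider the five cliques
\[
M_1,\quad K_u\sm A_1,\quad A_1,\quad B_1,\quad K_{w_1}\sm B_1.
\]
Each has size $t+o(\Delta)$. Non-consecutive ones are anticomplete, and consecutive ones are almost complete. By Lemma~\ref{lem:basic}(b) and (\ref{c:equal}), deleting $o(\Delta)$ vertices leaves an $\eps$-full blowup in $H\sm Y$. This contradiction proves Theorem~\ref{thm:struc}. \hfill$\Box$

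\section{Additional properties of large blowups}\label{sec:clusters}

Let $G$ be square-free, with large maximum degree $\Delta$ and clique number $\omega$. For an $\eps_0$-full blowup $Q$, let $C$ be the set of vertices with at least $(3-\kappa)t$ neighbors in $Q$. We call $C$ a \emph{cluster} and $Q$ its \emph{core}. For $x\in C$, let $r(x)$ be the number of neighbors of $x$ outside $C$, and let $r(C)$ be the average of $r(x)$ over $C$.

Each vertex of $Q$ has at most $4\eps_0t$ neighbors outside $Q$, and each part has at most $(1+3\eps_0)t$ vertices. Counting edges gives $|C\sm Q|\le8\eps_0t$. Also $Q\subseteq C$, and $r(x)\le\kappa t$ for all $x\in C$. In particular $C$ is a pentagon.

A vertex outside $Q$ with neighbors in $Q_{i-1}$ and $Q_{i+1}$ is complete to $Q_i$, and no vertex is complete to $Q$. So the neighbors in $Q$ of any vertex lie in three consecutive parts. Let $C_i$ be the set of vertices of $C$ for which the middle part is $Q_i$. Two vertices of $C_i$ have common neighbors in $Q_{i-1}$ and $Q_{i+1}$, so $C_i$ is a clique. An edge from $C_i$ to $C_{i+2}$ would form a square with vertices of $Q_{i+3}$ and $Q_{i+4}$. So $C_i$ is anticomplete to $C_{i+2}$.

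\begin{lemma}\label{lem:cover}
Take a maximal family of pairwise disjoint clusters, and fix $0<\eps\le\eps_0$. If $\Delta$ is large, every $\eps$-full blowup $Q'$ lies in a member $C$ of the family with $r(C)\le2\eps\Delta$.
\end{lemma}
\begin{proof}
The cluster of $Q'$ meets some member $C$, with core $Q$. So $|Q\cap Q'|\ge(3-2\kappa)t$. Each vertex of $Q'\sm Q$ then has at least $0.9t$ neighbors in $Q$, whence $|Q'\sm Q|=O(\eps_0)t$. Likewise $|Q\sm Q'|=O(\eps_0)t$. It follows that $Q'\subseteq C$, and that each vertex of $C$ has at least $2t$ neighbors in $Q'$. Each vertex of $Q'$ has at most $3\eps t+1$ neighbors outside $Q'$. So $|C\sm Q'|\le9\eps t$, and the bound on $r(C)$ follows.
\end{proof}

\begin{lemma}\label{lem:blocks}
A cluster $C$ can be partitioned into at most $\lceil\frac{\Delta+\omega+1}2-\frac{r(C)}4\rceil$ stable sets of size at most three, called \emph{blocks}. This can be done so that every vertex outside $C$ is anticomplete to at least $\kappa t/20$ blocks contained in the core, and the core contains $(2.5+O(\eps_0))t$ blocks.
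\end{lemma}
\begin{proof}
A vertex of $C_i$ misses at most $2\kappa t$ vertices of $Q_{i-1}\cup Q_{i+1}$. By Lemma~\ref{lem:basic}(a), all but $4\kappa t$ vertices of $Q_i$ are complete to $C_{i-1}\cup C_{i+1}$. As long as some remaining $x\in C_i$ and $y\in C_{i+1}$ are non-adjacent, remove the block $\{x,y,z\}$, where $z\in Q_{i+3}$ is complete to $C_{i+2}\cup C_{i+4}$. Each such block has a vertex outside $Q$, so their number $s$ is at most $8\eps_0t$. What remains is a blowup $C'$, with $n$ vertices and parts of size $(1+O(\eps_0))t$.

Adding the $s$ vertices $z$ to $C'$ gives a blowup, so $\omega\ge\frac25(n+s)$. Choose a random vertex in each part of $C'$, and let $\bar r$ be the expected average of $r(\cdot)$ over these five. Each removed vertex is adjacent to three of them, each with probability at least $1-3\kappa$. Summing degrees gives $\Delta+1\ge\frac35n+\frac95(1-3\kappa)s+\bar r$. Since $r(C)\le1.02\,\bar r+\kappa s$, we obtain
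\[
\Delta+\omega+1\ge n+2.19s+\bar r\ge n+2s+r(C)/2.
\]

Split $C'$ into $\lceil n/2\rceil$ blocks of size at most two, with $(0.5+O(\eps_0))t$ pairs between any two non-consecutive parts. This is possible because the five linear equations for these numbers have an integer solution, once a vertex is set aside when $n$ is odd. The bound on the number of blocks follows.

Choose the pairing at random. Let $v\notin C$ have its neighbors in $Q$ inside $Q_5\cup Q_1\cup Q_2$. It misses at least $\kappa t/4$ vertices of $C'\cap Q_i$ for some $i\in\{5,1,2\}$. Each of them is paired into $Q_3\cup Q_4$ with probability at least $0.4$. Only $O(\Delta^2)$ vertices $v$ have a neighbor in $C$, so a Chernoff bound and a union bound finish the proof.
\end{proof}

\section{Bounding the chromatic number}

In this section we prove Theorems~\ref{thm:stab} and~\ref{thm:main}. We use the Chernoff--Hoeffding and bounded differences inequalities, and the Lov\'asz local lemma, including its lopsided form \cite{AS}. In every application, each bad event has probability at most $\exp(-\Delta^{0.001})$ and depends on $\Delta^{O(1)}$ others. We also need three known results.

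\begin{theorem}\label{thm:tools}\
\begin{enumerate}[(i)]\setlength\itemsep{0pt}
\item {\rm\cite{Reed}} There is $\eps>0$ such that $\chi\le\frac{\Delta+\omega+1}2$ whenever $\Delta$ is large and $\omega\ge(1-\eps)\Delta$.
\item {\rm\cite{AKS}} If $2\le x\le\Delta^2$ and every neighborhood spans at most $\Delta^2/x$ edges, then $\chi=O(\Delta/\log x)$.
\item {\rm\cite{Hax01}} If the vertices of a graph of maximum degree at most $D$, where $D\ge1$, are partitioned into sets of size at least $2D$, then some stable set meets all these sets.
\end{enumerate}
\end{theorem}

From now on $G$ is square-free, with large maximum degree $\Delta$ and clique number $\omega$, and $k_0=(\Delta+\omega)/2$. If $|\omega-2t|\le\eps_0\Delta$, we fix a maximal family of disjoint clusters, and ``cluster'' means a member of it. Otherwise the family is empty.

\subsection{Chromatic bound away from the clusters}

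The \emph{basic sets} are the closed neighborhoods, the maximal cliques, the clusters, their cores and the parts of these, and the sets $\{x\in C:r(x)\ge s\}$. A \emph{test set} is obtained from a closed neighborhood or a cluster by intersecting it with at most four basic sets or complements of basic sets. By Lemma~\ref{lem:basic}(c), each vertex lies in $\Delta^{O(1)}$ test sets.

A set $U$ is \emph{$\rho$-thin} if $|T\cap U|\le(\rho+o(1))|T|+O(\Delta^{0.8})$ for every test set $T$, as $\Delta\to\infty$. If $U$ is $\rho$-thin and $U'$ is $\rho'$-thin, then for each cluster $C$,
\begin{equation}\label{c:edges}
\begin{aligned}
\textstyle\sum_{x\in C\cap U}r(x)&\le(\rho+o(1))\,r(C)|C|+O(\Delta^{1.8}),\\
e(C\cap U,\,U'\sm C)&\le(\rho\rho'+o(1))\,r(C)|C|+O(\Delta^{1.8}),
\end{aligned}
\end{equation}
where $e(\cdot,\cdot)$ counts edges. Call $C$ \emph{quiet} if $r(C)\le\Delta^{0.9}$.

Put $\theta=\kappa/200$. Suppose that part of a $\rho$-thin set $U$ is colored and that $C$ has no colored vertex. Let $a(u)=|N(u)\cap C\cap U|$. A color \emph{overloads} $C$ if the sum of $a$ over its class, without the largest term, exceeds $\theta\rho k_0$.

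\begin{theorem}\label{thm:nibble}
For every $\eps>0$ there is $c_0(\eps)>0$ such that, whenever $c\le c_0(\eps)$ and $0<\eta\le c/20$, there is $L$ with the following property. Fix $\rho\in(0,1]$, let $\Delta$ be large, and let $\eps\Delta\le\omega\le(1-\eps)\Delta$. Let $U$ be $\rho$-thin. Let $Y,Z$ be disjoint unions of clusters, with $Y\cap U$ being $(1-c)\rho$-thin. Suppose that $|\omega-2t|\ge\eps\Delta$, or that no vertex of $U\sm(Y\cup Z)$ lies in an $\eps$-full blowup of $G$.

Then there are a set $X\subseteq Y\cap U$ and a coloring of $U\sm(Z\cup X)$ with at most $(1-c)\rho k_0-1$ colors such that:
\begin{enumerate}[(a)]\setlength\itemsep{0pt}
\item $X$ is $c\rho$-thin, and $|X\cap C|\le15\rho(\eta\Delta+c\,r(C))$ for each cluster $C$;
\item no color overloads a quiet cluster in $Z$, and any other cluster $C\subseteq Z$ is overloaded by at most $\rho\,r(C)\big(L\,r(C)/\Delta+\frac1{50}\big)$ colors.
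\end{enumerate}
\end{theorem}
\begin{proof}
Say that a vertex outside a quiet cluster $C\subseteq Z$ is \emph{close} to $C$ if it has at least $\Delta^{0.98}$ neighbors in $C$. Two vertices are \emph{rivals} if they are close to the same such cluster. A vertex has $O(\Delta^{0.94})$ rivals. We will give rivals different colors. We will also ensure that, in each color class, the vertices not close to $C$ send at most $\Delta^{0.99}$ edges to $C$. This gives (b) for quiet clusters.

We proceed in stages. Put $\tau=\eta/4$, $\tau'=(1+\eta)\tau$ and $\rho_i=\rho\exp(-i\tau')$. Let $H_0=G[U\sm Z]$. In stage $i$ we color some vertices of $H_i$ and put others into $X$, leaving a graph $H_{i+1}$. We ensure that for every test set $T$,
\begin{equation}\label{c:shrink}
|T\cap V(H_{i+1})|\le(\exp(-\tau')+o(1))\,|T\cap V(H_i)|+\Delta^{0.8}.
\end{equation}
We stop when $\rho_i\le\eta\rho/100$, so the number of stages depends only on $\eta$.

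We apply Theorem~\ref{thm:struc} to $H_i$, with $\eps/2$ in place of $\eps$ and with degree and clique bounds $(\rho_i+o(1))\Delta$ and $(\rho_i+o(1))\omega$. By thinness, the clusters in $Y$ meet $H_i$ in pentagons. Put
\[
p=\frac{1+\eta}{(1-c)\rho_ik_0},\qquad\delta_z=6\eta+6c\,r(z)/\Delta\quad(z\in Y).
\]
Let $p_z=(1-\delta_z)p$ on $Y$ and $p_v=p$ elsewhere. Up to $o(\Delta)$, a vertex $z\in Y$ has degree at most $\rho_i((1-c)\Delta+c\,r(z))$ in $H_i$, and its cliques have size at most $\rho_i((1-c)\omega+c\,r(z))$. So the sum in Theorem~\ref{thm:struc} is at most
\[
2(1+\eta)+(1+\eta)\big(2.5c\,r(z)/\Delta-0.79\delta_z\big)+o(1)\le2-\eta.
\]

Suppose that the second outcome of that theorem holds, with parts $Q_1,\ldots,Q_5$. Then $|\omega-2t|<\eps\Delta$. Pick $q_j\in Q_j$ and a maximal clique $K_j\supseteq Q_j\cup Q_{j+1}$ of $G$. Put
\[
P_j=(K_{j-1}\cap K_j)\sm(N[q_{j+2}]\cup N[q_{j+3}]).
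\]
These are disjoint test sets, $Q_j\subseteq P_j$, and $P_j$ is complete to $P_{j+1}$. An edge from $P_j$ to $P_{j+2}$ would form a square with $q_{j+3}$ and $q_{j+4}$. By thinness, the $P_j$ form an $\eps$-full blowup of $G$, contrary to the hypothesis. So we obtain an $R$-local stable set, with $R$ depending only on $\eps$ and $\eta$.

Take $m=\lceil\tau(1-c)\rho_ik_0\rceil$ independent samples of it. Fix their indices in advance, using each index its expected number of times, up to rounding. Delete from each sample the vertices with a rival in that sample. By (L2), this lowers $\PP(v\in S)$ by $O(\Delta^{-1.06})$. Use the samples as $m$ new colors, giving a vertex in several samples any one of their colors. Independently, put each $z\in Y\cap V(H_i)$ into $X$ with probability $m(p-p_z)$. Every vertex survives with probability at most $\exp(-\tau')+o(1)$.

By (L3), a sample meets a test set in more than $\Delta^{0.1}$ vertices with probability at most $\exp(-\Delta^{0.05})$. Ignoring such intersections, the bounded differences inequality gives (\ref{c:shrink}) with the required probability. Property (L3) also gives the bound $\Delta^{0.99}$ for quiet clusters.

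If a sample overloads a cluster $C\subseteq Z$ that is not quiet, then $\sum a(u)a(u')\ge(\theta\rho k_0)^2$, summed over its ordered pairs of distinct vertices. By (L2) and (\ref{c:edges}), this has probability $O((r(C)/\Delta)^2)$, with a constant depending only on $\eps$ and $\eta$. The number of such samples, and the number of vertices put into $X$ in any test set, exceed their means by at most $\Delta^{0.6}$, again with the required probability. By (L1), the local lemma yields an outcome in which all these estimates hold.

We have $\sum_i\tau'\rho_i\le(1+\tau')\rho$ and $\delta_z\le c/2$. Summing over the stages and using (\ref{c:edges}) gives (a). The stages use at most $(1-\eta/2)(1-c)\rho k_0$ colors.

The remaining set is $(\eta\rho/100)$-thin. Join its rivals by edges, and take a uniformly random proper coloring with $\lceil\eta\rho\Delta/20\rceil$ new colors. This is more than twice the maximum degree. Given the colors of any other vertices, a vertex receives a specified color with probability $O(1/\Delta)$. So the bound $\Delta^{0.99}$ for a given quiet cluster and color fails with probability at most $\exp(-\Delta^{0.005})$, whatever the coloring outside the neighborhood of that cluster. The lopsided local lemma gives a coloring in which it never fails.

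By (\ref{c:edges}), these last colors overload any other cluster $C$ at most $O(\eta/\theta)\rho\,r(C)\le\rho\,r(C)/100$ times, provided that $c_0$ is small. This gives (b), and the total number of colors is as stated.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:stab}.} We may assume that $\eps$ is small. If $\omega\le\eps\Delta$, then by Theorem~\ref{thm:GHS} every neighborhood spans $O(\sqrt\eps)\Delta^2$ edges. Theorem~\ref{thm:tools}(ii) then gives $\chi(G)\le\Delta/4$. Otherwise, if the last two outcomes fail, apply Theorem~\ref{thm:nibble} with $U=V(G)$, $\rho=1$ and $Y=Z=\emptyset$. \hfill$\Box$

\subsection{Coloring the blocks}

\begin{lemma}\label{lem:swap}
Let $1\le D\le q/100$. Let the vertices of a graph be partitioned into cliques $B$, each with a set $P_B$ of at least $|B|$ colors. Each $x\in B$ has a list $L(x)\subseteq P_B$. The \emph{cost} of $x$ is $|P_B\sm L(x)|$ plus its number of neighbors outside $B$. Some vertices are called \emph{ordinary}. Suppose that for each $B$:
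\begin{itemize}\setlength\itemsep{0pt}
\item ordinary vertices have cost at most $D$, and all vertices have cost at most $q/10$;
\item every color of $P_B$ is in the lists of at least $5D$ ordinary vertices of $B$;
\item all but $D$ colors of $P_B$ are \emph{wide}, that is, in the lists of at least $q/2$ ordinary vertices of $B$.
\end{itemize}
Then the graph can be colored from the lists.
\end{lemma}
\begin{proof}
Take a largest partial coloring from the lists in which non-ordinary vertices receive only wide colors. A color is \emph{available} for $x$ if it is in $L(x)$, is on no neighbor of $x$ outside its clique, and is wide in case $x$ is not ordinary.

Suppose that $x\in B$ is uncolored, and let $a\in P_B$ be unused on $B$. We may assume that $x$ is ordinary. Indeed, if all ordinary vertices of $B$ are colored, one of them has a color available for $x$, and we transfer that color to $x$. In the same way, using the $5D$ ordinary vertices whose lists contain $a$, we may assume that $a\in L(x)$.

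For each clique $B'$ with a vertex $x_{B'}$ of color $a$, consider the other ordinary vertices of $B'$ that have $a$ in their list, are not adjacent to $x$, and are uncolored or have a color available for $x_{B'}$. There are at least $5D-2D-1\ge2D$ of them if $x_{B'}$ is ordinary. Otherwise $a$ is wide for $B'$, and there are at least $q/2-q/10-2D-1\ge2D$.

By Theorem~\ref{thm:tools}(iii), we can choose one such vertex in each $B'$ so that the chosen vertices are pairwise non-adjacent. Give the color $a$ to them and to $x$. Give each $x_{B'}$ the former color of the vertex chosen in $B'$, or leave it uncolored if there was none. The vertices $x_{B'}$ are pairwise non-adjacent, so this is a proper partial coloring. It is larger, a contradiction.
\end{proof}

\subsection{Chromatic bound for square-free graphs}

\noindent{\it Proof of Theorem~\ref{thm:main}.} By Theorems~\ref{thm:stab} and~\ref{thm:tools}(i), we may assume that $|\omega-2t|\le\eps_0\Delta$. Put $k=\lceil\frac{\Delta+\omega+1}2\rceil$, and partition each cluster into blocks by Lemma~\ref{lem:blocks}.

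A cluster $C$ has about $r(C)/4$ colors to spare, but a coloring of the other vertices may overload it more often than that. We therefore split the graph and the colors into many layers, treated with increasing precision. Each cluster will be badly overloaded in at most one layer.

\paragraph{The constants}
Put $N=\lceil6(3/\theta+16)\rceil$ and $\eps_1=2\eps_0$. For $j=1,\ldots,N$, let $L_j$ be given by Theorem~\ref{thm:nibble} for $\eps=\eps_j/2$, $c=c_0(\eps)$ and $\eta=c/20$. Put $\eps_{j+1}=\min\{\eps_j/2,1/(50L_j)\}$.

Choose $J\ge3N$ so that $1/(J+1)\le c_0(\eps_j/2)$ for all $j\le N+1$. For $j=N+1,\ldots,J$, let $L_j$ be given for $\eps=\eps_{N+1}/2$, $c=1/(J+1)$ and $\eta=\eps_j/(100J)$. Define $\eps_{j+1}$ as before. We take $\Delta$ large in terms of all these constants.

The \emph{rank} $i(C)$ of a cluster is the largest $j\le J+1$ with $r(C)\le\eps_j\Delta$. Call $C$ \emph{loose} if $i(C)\le N$. Quiet clusters have rank $J+1$.

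\paragraph{The layers}
Split the $k$ colors evenly into palettes $P_0,\ldots,P_J$, and put $q=k/(J+1)$. We partition $V(G)$ into layers $V_0,\ldots,V_J$ at random.
\begin{itemize}\setlength\itemsep{0pt}
\item A vertex in no cluster goes to a uniformly random layer among $V_1,\ldots,V_J$.
\item For each cluster, take a uniformly random injection from its blocks to the $k$ colors. A block goes to $V_j$ if its image is in $P_j$.
\item Each block of a loose cluster that is now in $V_0$ draws $j\in\{1,\ldots,J\}$ uniformly, and goes to $V_j$ if $j>N$.
\end{itemize}
A vertex lies in $V_j$ with probability at most $1/J$. This probability is $1/(J+1)+o(1)$ for vertices of clusters that are not loose. By concentration and the local lemma, we may assume the following.
\begin{enumerate}[(i)]\setlength\itemsep{0pt}
\item Each $V_j$ is $1/J$-thin, and its intersection with the clusters that are not loose is $1/(J+1)$-thin. The union of the sets $C\cap V_{i(C)}$, over the clusters of rank at most $J$, is $1/J$-thin.
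\item Let $1\le j\le\min\{i(C),J\}$, or let $j=0$ with $C$ not loose. Then $C$ has at most $|P_j|$ blocks in $V_j$, and at most $|P_j|-r(C)/(4J+4)+O(\Delta^{0.6})$. At least $0.9q$ of them lie in the core. Each vertex outside $C$ is anticomplete to at least $\kappa q/55$ of those in the core.
\item A loose cluster has at most $q/2$ blocks in $V_0$.
\end{enumerate}

For $j=1,\ldots,J$, apply Theorem~\ref{thm:nibble} with the constants of step $j$, with $U=V_j$ and $\rho=1/J$. Let $Z$ be the union of the clusters of rank at least $j$, and $Y$ the union of those with $N<i(C)<j$. The hypothesis on blowups holds by Lemma~\ref{lem:cover}. The number of colors is at most $q-1$, so we can use the palette $P_j$.

Let $X$ be the union of the sets left out by these applications, and regard each of its vertices as a block. Then $X$ is $1/J$-thin. It avoids the loose and the quiet clusters, and $|X\cap C|\le16\,r(C)/J$ for every $C$. The uncolored vertices are now those of $V_0$, of $X$, and of the sets $C\cap V_j$ with $1\le j\le i(C)$.

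\paragraph{Making room}
A color of $P_j$ is \emph{usable} for $C$ if $j=0$, or if $1\le j\le i(C)$ and it does not overload $C$. We arrange that, in each layer, every cluster has at least as many usable colors as uncolored blocks. For a quiet cluster this already holds, by (ii) and Theorem~\ref{thm:nibble}(b).

Let $C$ be any other cluster. If $1\le j<i(C)$, then at most $r(C)/(25J)$ colors of $P_j$ overload $C$, by the choice of $\eps_{j+1}$. So in layer $j$ the usable colors outnumber the blocks of $C$ by at least $r(C)/(6J)$. If $j=i(C)\le J$, then by (\ref{c:edges}) at most $3r(C)/(\theta J)=O(\eps_0/\theta)q$ colors of $P_j$ overload $C$. We take that many blocks of $C$ out of layer $j$.

If $C$ is loose, we put these blocks in layer $0$, where there is room by (iii). Otherwise we distribute them, together with the blocks of $X\cap C$, among layers $1,\ldots,N$. There is room by the choice of $N$.

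\paragraph{Finishing the coloring}
We color each layer $j$ separately, by Lemma~\ref{lem:swap} with $D=\kappa q/1000$. The vertices of the auxiliary graph are the uncolored blocks of the layer. Two blocks are adjacent if they are in the same cluster or are joined by an edge of $G$. The colors of a cluster are its usable colors in $P_j$. The list of a block consists of those that appear on none of its neighbors.

A block is ordinary if it lies in the core and was originally in $V_j$. For a loose cluster and $j=0$, we also add empty blocks, all ordinary, until there are $|P_0|$ blocks. By (iii), at least $q/2$ of its blocks are then ordinary.

The cost of a block is at most the number of its neighbors, outside its cluster, in the union of three $1/J$-thin sets. These are $V_j$, $X$, and the last set in (i). So the cost is $O(\eps_0)q\le D$ for ordinary blocks, and at most $4\kappa q$ for all blocks.

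For $j=0$ all lists are complete, so the other two conditions of Lemma~\ref{lem:swap} hold. Let $j\ge1$, and consider a usable color. By (ii), the vertex of that color with most neighbors in $C\cap V_j$ is anticomplete to at least $\kappa q/55-O(\eps_0/\theta)q$ ordinary blocks still in the layer. The other vertices of that color are adjacent to at most $\theta k_0/J$ of them. So the color is in the lists of at least $5D$ ordinary blocks.

Finally, by (\ref{c:edges}), all but $O(\eps_0)q\le D$ color classes send at most $q/4$ edges to $C\cap V_j$. The usable ones among them are wide.

Lemma~\ref{lem:swap} therefore colors all remaining blocks of layer $j$ from $P_j$. The palettes are disjoint, so $\chi(G)\le k$. \hfill$\Box$

\end{document}
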